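\documentclass[twoside]{amsart}

\usepackage{latexsym,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\baselineskip=16pt

\title[Cancellation for residual intersections]
{On the range of cancellation \\ for residual intersections}
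\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}. Primary 13C40;
Secondary 13A30, 13D07, 13H10.}

\begin{abstract}
We extend the cancellation theorem of Corso and Polini to all Noetherian local
rings, and over Gorenstein rings we find exactly which powers can be cancelled.
As a consequence we prove a duality conjecture of Eisenbud and Ulrich.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this work is a cancellation theorem of A.~Corso and
C.~Polini \cite{CP}, which generalizes one of C.~Huneke \cite{H}. Given ideals
$\fa\subset I$ of a Noetherian local ring $R$, one would like to deduce
$L\subset\fa$ from $LI^t\subset\fa I^t$. This is possible for all $L$ exactly
when
\[
\fa I^t : I^t=\fa .
\]
The left hand side grows with $t$, so the problem is to find the largest
exponent for which equality holds. When $\fa$ is a proper {\it reduction} of
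$I$, meaning that $\fa\neq I$ and $I^{r+1}=\fa I^r$ for some $r$, this exponent
is smaller than the least such $r$, the {\it reduction number}.

Let $I$ have grade $g>0$ and let $\fa:I$ be an $s$-residual intersection with
$s>g$ (see Definition~\ref{def}). In its global form, the theorem of Corso and
Polini \cite[Theorem~2.3 and Corollary~2.4]{CP} gives cancellation for
$t\le s-g$, provided that $R$ is Gorenstein, $I$ is unmixed and satisfies $G_s$,
and $\Ext^{g+j}_R(R/I^j,R)=0$ for $1\le j\le s-g$. Huneke's theorem is the case
$s=g+1$. The closest later results are the perfect pairings of D.~Eisenbud and
B.~Ulrich \cite[Theorems~2.2 and 2.6]{EU} and of M.~Chardin, J.~Na\'eliton and
Q.H.~Tran \cite[Theorem~6.7]{CNT}, which contain cancellation statements for
elements of $I$. These pairings are obtained over Gorenstein rings and under
stronger depth conditions. They relax $G_s$ only when Koszul homology modules of
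$I$, or of a deformation of $I$, are Cohen--Macaulay.

Our main results are Theorem~\ref{main} and Theorem~\ref{converse}. We keep the
vanishing of the Ext modules, but we assume neither that $I$ is unmixed nor that
$R$ is Gorenstein or even Cohen--Macaulay, and we replace $G_s$ with $G_{s-1}$
and $G_{g+1}$. Theorem~\ref{main} shows that cancellation then always holds for
$t\le s-g-1$. It holds for $t=s-g$ if $I$ satisfies $G_s$ locally at finitely
many specified primes. It holds for all $t$ if, at these primes, $I$ satisfies
$G_{s+1}$ and $I/\fa$ is cyclic. Theorem~\ref{converse} shows that over a
Gorenstein ring these conditions are also necessary. There the supremum of the
exponents that cancel is therefore $s-g-1$, $s-g$ or $\infty$, and local numbers
of generators decide which.

This pattern suggests that $G_{g+t}$ should be enough to cancel $I^t$ for every
$t\le s-g$. Example~\ref{example} shows that this is false: under $G_{s-2}$ it
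may be impossible to cancel even $I$.

The proof in \cite{CP} rests on the canonical modules of residual intersections,
as computed in \cite{U, CEU}. We use instead the hyperext modules of the strands
of a Koszul complex over the symmetric algebra. Related complexes appear in
\cite{HSV, Ha, CNT}. In the last section the same method proves the conjecture
of Eisenbud and Ulrich \cite[Conjecture~2.3]{EU} that their duality persists
under $G_{s-1}$ (see Theorem~\ref{duality}).

\medskip

\section{The main results}

Throughout, $(R,\fm)$ is a Noetherian local ring and $I$ is a proper ideal.
Unless stated otherwise, $g$ is an integer with $1\le g\le\grade I$. We allow an
inequality so that our hypotheses localize. By the {\it depth} of a prime $\fp$
we mean $\depth R_\fp$. The {\it grade} of a finitely generated module $M$ is
the least depth of a prime in its support ($\infty$ if $M=0$), and the grade of
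an ideal $L$ is that of $R/L$. If $M$ has grade at least $n$, then
$\Ext^k(M,R)=0$ for $k<n$, and every associated prime of $\Ext^n(M,R)$ has depth
$n$ and lies in the support of $M$. We write $\cS(M)=\bigoplus\cS_j(M)$ for the
symmetric algebra and $[y]\in\cS_1(M)$ for the element given by $y\in M$.

\begin{Definition}\label{def}
Let $s\ge g$ and $c\ge 0$ be integers.
\begin{enumerate}
\item
The ideal $I$ satisfies $G_s$ if $\mu(I_\fp)\le\depth R_\fp$ for all
$\fp\in V(I)$ of depth at most $s-1$.

\item
A proper ideal $K=\fa:I$ is an {\it $s$-residual intersection} of $I$ if
$\fa\subset I$ is generated by $s$ elements and $\grade K\ge s$.

\item
For $a_1,\ldots,a_s\in I$ put $\fa_i=(a_1,\ldots,a_i)$ and $K_i=\fa_i:I$. The
sequence is {\it admissible} if $\grade K_i\ge i$ for all $i\le s$. We call
$K_i$ {\it geometric} if $\grade(I+K_i)\ge i+1$. Here $K_i=R$ is allowed.

\item
The ideal $I$ satisfies $E_c$ if $\Ext^{g+j}(R/I^j,R)=0$ for $1\le j\le c$. It
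satisfies $E'_c$ if $\Ext^{g+j-1}(\cS_j(I),R)=0$ for $1\le j\le c$.
\end{enumerate}
\end{Definition}

In a Cohen--Macaulay ring, (1) and (2) are the usual notions.

\subsection{The case of symmetric powers}

We begin with two lemmas.

\begin{Lemma}\label{spectral}
Let $C$ be a bounded complex of finitely generated modules with $C_k=0$ for
$k<0$, and consider the natural maps
\[
H^n(\Hom(C,R))\stackrel{\varepsilon}{\longrightarrow}\Ext^n(C,R)
\stackrel{\eta}{\longleftarrow}\Ext^n(H_0(C),R).
\]
\begin{itemize}
\item[$(a)$]
The map $\varepsilon$ is injective if $\Ext^q(C_{n-1-q},R)=0$ for all $q\ge1$,
and surjective if $\Ext^q(C_{n-q},R)=0$ for all $q\ge1$.
\item[$(b)$]
Suppose $\grade H_k(C)\ge n-k$ for all $k$. Then $\Ext^i(C,R)=0$ for $i<n$, the
map $\eta$ is injective, and $\Ext^n(C,R)$ has a filtration whose factors embed
in the modules $\Ext^{n-k}(H_k(C),R)$. If the inequalities are strict for
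$k\ge1$, then $\eta$ is bijective.
\end{itemize}
\end{Lemma}
\demo
These are the edge maps of the spectral sequences with
$E_1^{p,q}=\Ext^q(C_p,R)$ and $E_2^{p,q}=\Ext^p(H_q(C),R)$, both converging to
$\Ext^{p+q}(C,R)$. The first gives $(a)$. In $(b)$, all terms of the second
vanish in total degree less than $n$. \QED

Fix $a_1,\ldots,a_s\in I$. Put $\cS_j=\cS_j(I)$ for $j\ge0$ and $\cS_j=R$ for
$j<0$. For $y\in I$, let $[y]:\cS_j\to\cS_{j+1}$ be the product in $\cS(I)$ if
$j\ge0$, and multiplication by $y$ if $j<0$. These operators commute. Let
$C(i,u)=C^I(i,u)$ be the degree $u$ strand of the Koszul complex of
$[a_1],\ldots,[a_i]$ on $\bigoplus_{j\in\mathbb Z}\cS_j$, so that
\[
C(i,u)_k=\textstyle\bigwedge^kR^i\otimes\cS_{u-k}.
\]
Write $H_k(\fa_i)$ for the ordinary Koszul homology of $a_1,\ldots,a_i$. Since
$\cS_1=I$ embeds in $R$, we have
\begin{equation}\label{ends}
H_k(C(i,u))=H_k(\fa_i)\ \text{ for } k\ge u,\qquad
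H_0(C(i,u))=\cS_u(I/\fa_i)\ \text{ for } u\ge1 .
\end{equation}
The next lemma is essentially K\"uhl's theorem that proper sequences become
$d$-sequences in the symmetric algebra \cite{K}. It is valid for $I=R$ as well.

\begin{Lemma}\label{proper}
If $I=\fa_s$ and $a_iH_1(\fa_{i-1})=0$ for $1\le i\le s$, then $H_k(C(i,u))=0$
whenever $0<k<u$ and $i\le s$.
\end{Lemma}
\demo
Write $\cS(I)=R[T_1,\ldots,T_s]/L$, where $L$ is generated by linear forms. We
claim that
\[
L_u\cap(T_1,\ldots,T_i)=\textstyle\sum_{j\le i}T_jL_{u-1}\qquad\text{for }u\ge2 .
\]
We use induction on $u$ and descending induction on $i$, the case $i=s$ being
clear. Let $F\in L_u\cap(T_1,\ldots,T_{i-1})$. Then $F=\sum_{j\le i}T_jG_j$ with
$G_j\in L_{u-1}$, and necessarily $G_i\in(T_1,\ldots,T_{i-1})$. If $u\ge3$, we
conclude by applying the claim to $G_i$. If $u=2$, then $G_i=\sum_{j<i}r_jT_j$
with $\sum r_ja_j=0$. By hypothesis $a_ir_j=\sum_{l<i}c_{jl}a_l$ for an
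alternating matrix $(c_{jl})$. Hence
\[
T_iG_i=\textstyle\sum_{j<i}T_j\bigl(r_jT_i-\sum_{l<i}c_{jl}T_l\bigr)
\in\sum_{j<i}T_jL_1 ,
\]
and the claim follows.

The claim implies that multiplication by $[a_i]$ is injective on
$\cS_v(I/\fa_{i-1})$ for $v\ge1$. As $C(i,u)$ is the cone of
$[a_i]:C(i-1,u-1)\to C(i-1,u)$, induction on $i$ completes the proof. \QED

We can now cancel symmetric powers. The simplest case of $(c)$ below says that
no nonzero element of $I/\fa_s$ annihilates $\cS_{s-g}(I/\fa_s)$.

\begin{Theorem}\label{sym}
Let $a_1,\ldots,a_s\in I$ be admissible, with $e=s-g\ge0$, and suppose that $I$
satisfies $E'_e$.
\begin{itemize}
\item[$(a)$]
For $i\le s$ one has $IH_k(\fa_i)=0$ if $k\ge1$, and $H_k(\fa_i)=0$ if $k>e$.
Moreover $H_k(C(i,u))$ is supported in $V(K_s)$ if $0<k<u$.
\item[$(b)$]
Every associated prime of $R/\fa_s$ either has depth $g$, or has depth $s$ and
contains $K_s$.
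\item[$(c)$]
Let $J\supset I$ be an ideal with $\grade(\fa_s:J)\ge s$, and let $\Gamma$ be
the ideal of the elements of $\cS(J/\fa_{s-1})$ whose annihilator in $R$ has
grade at least $s$. Let $x\in J$ and $0\le t\le e$. If
\[
[x][y_1]\cdots[y_t]\in([a_s])+\Gamma\qquad\text{for all }y_1,\ldots,y_t\in I,
\]
then $x\in\fa_s$.
\end{itemize}
\end{Theorem}
\demo
From $IK_i\subset\fa_i$ we get $\grade\fa_i\ge\min\{i,g\}$. Hence
$a_1,\ldots,a_g$ is a regular sequence and $H_k(\fa_i)=0$ for $k>e$.

Let $0\le u\le e$, $n=g+u$ and $C=C(s,u)$. As $n-1\ge u$, the self-duality of
the Koszul complex gives $H^n(\Hom(C,R))\cong H_{e-u}(\fa_s)$. For
$1\le q\le n-1$, the module $C_{n-1-q}$ is a sum of copies of $\cS_j$ with
$j=q+1-g\le e$. So $E'_e$ and Lemma~\ref{spectral}$(a)$ give an injection
\begin{equation}\label{inject}
\varepsilon:H_{e-u}(\fa_s)\hookrightarrow\Ext^{g+u}(C(s,u),R).
\end{equation}

We prove $(a)$ and $(b)$ by induction on $s$. If $s=g$ they follow from
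Lemma~\ref{proper} and the regularity of the sequence. Let $s>g$. By induction
$IH_k(\fa_i)=0$ for $i<s$ and $k\ge1$. Lemma~\ref{proper}, applied at the primes
outside $V(K_s)$, now gives the last assertion of $(a)$. By (\ref{ends}), the
module $H_k(C)$ is therefore supported in $V(K_s)$ for $k<u$, and it has grade
at least $g$ for $k\ge u$. Thus Lemma~\ref{spectral}$(b)$ applies, and
$\Ext^{n-k}(H_k(C),R)$ can be nonzero only if $k=u$, or if $k=0$ and $u=e$.
Taking $u=e$ in (\ref{inject}) we obtain $(b)$. Taking $u<e$ we see that all
associated primes of $H_{e-u}(\fa_s)$ have depth $g<s$. At such primes $I$
equals $\fa_s$, which annihilates Koszul homology. Hence $IH_{e-u}(\fa_s)=0$.

$(c)$ Multiplying by further elements of $I$, we may assume $t=e$. Let $W$ be
the subcomplex of $C^J(s-1,e+1)$ obtained by replacing the term $\cS_{e+1}(J)$
with the preimage of $\Gamma_{e+1}$, and put
\[
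C'=C^J(s,e+1)/W .
\]
At a prime of depth less than $s$ we have $J=I=\fa_s$ and $\Gamma=0$. By $(a)$
and (\ref{ends}), both $W$ and $C^J(s,e+1)$ are exact there. So all homology
modules of $C'$ have grade at least $s$, and by Lemma~\ref{spectral}$(b)$ the
map $\eta:\Ext^s(H_0(C'),R)\to\Ext^s(C',R)$ is bijective.

Multiplication by $[x]$ defines a map of complexes $\varphi:C^I(s,e)\to C'$. Our
hypothesis says that $H_0(\varphi)=0$. By the naturality of $\eta$, it follows
that $\Ext^s(\varphi,R)=0$. On the other hand, since $g\ge1$, both complexes
have $R$ as their top term, in degree $s$, and $\varphi_s$ is multiplication by
$x$. Therefore $\Ext^s(\varphi,R)$ sends the class of the identity map
$C'_s\to R$ to $\varepsilon(x+\fa_s)$. Now (\ref{inject}) with $u=e$ yields
$x\in\fa_s$. \QED

\subsection{The case of ordinary powers}

Admissible sequences can be obtained from generic elements. Compare
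\cite[Corollary~1.6]{U} for Cohen--Macaulay rings.

\begin{Lemma}\label{generic}
Suppose that $I$ satisfies $G_{s-1}$ and that $\fa=(b_1,\ldots,b_s)\subset I$
has $\grade(\fa:I)\ge s$. Let $Z=(z_{ij})$ be an $s\times s$ matrix of variables
and $R(Z)=R[Z]_{\fm R[Z]}$. Then the generators $a_i=\sum_jz_{ij}b_j$ of
$\fa R(Z)$ form an admissible sequence, and $K_i$ is geometric whenever $i<s$
and $I$ satisfies $G_{i+1}$.
\end{Lemma}
\demo
Let $P$ be a prime of $R[Z]$ containing $\fa_i:IR[Z]$, and let $\fp=P\cap R$
have depth $h$. The depth of $P$ is $h+{\rm ht}(P/\fp R[Z])$, so we may assume
$h<s$. Then $I_\fp=\fa_\fp$. Together with $G_{s-1}$, this gives
$r:=\mu(I_\fp)\le h+1$. In a basis of $I\otimes k(\fp)$, the coordinates of
$a_1,\ldots,a_i$ form a generic $r\times i$ matrix over $k(\fp)$, whose rank
modulo $P$ is less than $r$. So $P$ has depth at least $h+i-r+1\ge i$. If $P$
contains $I$ and $G_{i+1}$ holds, then $h\ge i+1$ or $r\le h$. In both cases $P$
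has depth at least $i+1$. \QED

We refer to this as {\it choosing generic generators}. All our hypotheses ascend
to $R(Z)$, and our conclusions descend by faithful flatness. The Koszul
complexes on the $a_i$ and on the $b_i$ are isomorphic, as $Z$ is invertible.

To compare symmetric and ordinary powers, put
\[
\cA(i,j)=\ker\bigl(\cS_j(I/\fa_i)\longrightarrow I/\fa_i\bigr)\qquad(j\ge1),
\]
where the map is induced by the product of $R$. Thus $\cA(i,1)=0$, and
$\cA_j:=\cA(0,j)$ is the kernel of $\cS_j\to I^j$. We shall use the following
observation, familiar from the theory of $d$-sequences.
\begin{itemize}
\item[$(*)$]
If $a_{i+1}$ is a nonzerodivisor on $I/\fa_i$ and $\cA(i,j-1)=0$, then the
natural map $\cA(i,j)\to\cA(i+1,j)$ is injective.
\end{itemize}
Indeed, an element of the kernel has the form $[a_{i+1}]w$. The image of $w$ in
$I/\fa_i$ is killed by $a_{i+1}$, so $w\in\cA(i,j-1)=0$.

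The idea of using cancellation to exclude nonlinear equations of the Rees
algebra is taken from \cite[Theorem~2.8]{H}.

\begin{Proposition}\label{compare}
Let $a_1,\ldots,a_s\in I$ be admissible, with $e=s-g\ge0$ and with $K_i$
geometric for $i\le s-2$. Suppose that $I$ satisfies $E_e$.
\begin{itemize}
\item[$(a)$]
The module $\cA(i,j)$ is supported in $V(K_s)$ for $i\le s-2$ and $j\le e$, and
$I$ satisfies $E'_e$.
\item[$(b)$]
If $i<s$ and $K_i$ is geometric, then $a_{i+1}$ is a nonzerodivisor on
$I/\fa_i$.
\item[$(c)$]
If $K_{s-1}$ is geometric, then $\cA(i,j)$ is supported in $V(K_s)$ for all
$i\le s$ and all $j$.
\end{itemize}
\end{Proposition}
\demo
We first show that $(a)$ implies the rest. Part $(b)$ is clear for $i<g$. Let
$i\ge g$ and let $\fp$ be associated to $I/\fa_i$. Then $\fp\supset K_i$, and
$\fp$ has depth at most $i$ by Theorem~\ref{sym}$(b)$. So $\fp$ contains neither
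$I$ nor $K_{i+1}$, hence it does not contain $\fa_{i+1}$. Thus
$a_{i+1}\notin\fp$. Part $(c)$ follows from $(b)$ and $(*)$ by induction on $j$,
since $\cA(s,j)$ is supported in $V(K_s)$.

We prove $(a)$ by induction on $s$, the case $s=g$ being empty. Let $s>g$, so
that the whole proposition holds for $a_1,\ldots,a_{s-1}$. The modules
$\cA(i,j)$ vanish outside $V(I)$. For the first assertion we may therefore
localize and assume $I=\fa_s$. By $(*)$ it suffices to show that
$\cA(s-2,j)=0$ for $2\le j\le e$, which we do by induction on $j$. Let
\[
w=r[a_s]^j+[a_{s-1}]w'\in\cA(s-2,j).
\]
By $(c)$ for $a_1,\ldots,a_{s-1}$, the annihilator of $w$ has grade at least
$s-1$. Apply Theorem~\ref{sym}$(c)$ to that sequence, with $J=I$, $x=ra_s$ and
$t=j-1\le e-1$. We obtain $ra_s\in\fa_{s-1}$. Hence $w$ maps to zero in
$\cA(s-1,j)$, and $w=0$ by $(*)$.

Returning to the original ring, we know that $\grade\cA_j\ge s>g+j-1$ for
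$1\le j\le e$. So $\Ext^{g+j-1}(\cS_j,R)$ is a quotient of
$\Ext^{g+j-1}(I^j,R)\cong\Ext^{g+j}(R/I^j,R)=0$. \QED

Let $\Lambda$ be the Koszul complex of $s$ generators of an ideal
$\fa\subset I$. Let $P(u)$ be the subcomplex with $P(u)_k=I^{u-k}\Lambda_k$,
where $I^j=R$ for $j\le0$. For $u\ge1$ we have
\[
H_0(P(u))=N_u:=I^u/\fa I^{u-1},\qquad H_k(P(u))=H_k(\Lambda)\ \text{ for }k\ge u .
\]

\begin{Corollary}\label{powers}
Let $e=s-g\ge1$, suppose that $I$ satisfies $G_{s-1}$ and $E_e$, and let
$\fa\subset I$ be generated by $s$ elements, with $K=\fa:I$ of grade at least
$s$.
\begin{itemize}
\item[$(a)$]
Every associated prime of $R/\fa$ either has depth $g$, or has depth $s$ and
contains $K$.
\item[$(b)$]
For $k<u\le e$ the module $H_k(P(u))$ is supported in $V(K)$. In particular
$\grade H_k(P(u))\ge g+u-k$ for all $k$ and $1\le u\le e$.
\item[$(c)$]
If $I$ satisfies $G_s$, then $P(e+1)$ is exact outside $V(K)$.
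\end{itemize}
\end{Corollary}
\demo
Choose generic generators. By Proposition~\ref{compare}, the ideal $I$ satisfies
$E'_e$, and the complexes $P(u)$ in question agree with $C(s,u)$ outside $V(K)$.
Now use Theorem~\ref{sym} and (\ref{ends}). \QED

We come to the cancellation theorem.

\begin{Theorem}\label{main}
Let $R$ be a Noetherian local ring, let $I$ be an ideal of grade at least
$g\ge1$, and let $s\ge g+1$. Assume that $I$ satisfies $G_{g+1}$ and $G_{s-1}$,
and that
\[
\Ext_R^{g+j}(R/I^j,R)=0\qquad\text{for }1\le j\le s-g .
\]
Let $\fa\subset I$ be generated by $s$ elements, with $K=\fa:I$ of grade at
least $s$, and let $\cP$ be the finite set of primes of depth $s$ containing
$I+K$. Then
\[
\fa I^t:I^t=\fa
\]
in each of the following cases:
\begin{itemize}
\item[$(a)$] $t\le s-g-1$;
\item[$(b)$] $t=s-g$, and $I_\fp$ satisfies $G_s$ for every $\fp\in\cP$;
\item[$(c)$] $t\ge s-g+1$, and for every $\fp\in\cP$ the ideal $I_\fp$ satisfies
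$G_{s+1}$ and the module $I_\fp/\fa_\fp$ is cyclic.
\end{itemize}
\end{Theorem}
\demo
Suppose that $xI^t\subset\fa I^t$ with $x\notin\fa$, and let $\fp$ be any
associated prime of $(\fa,x)/\fa$. Clearly $\fp\supset I$. If $\fp$ had depth
$g$, then $I_\fp=\fa_\fp$ would be generated by a regular sequence, by
$G_{g+1}$. Thus $I_\fp^t/I_\fp^{t+1}$ would be a nonzero free
$R_\fp/\fa_\fp$-module, forcing $x\in\fa_\fp$. So $\fp\in\cP$ by
Corollary~\ref{powers}$(a)$. It follows that $J/\fa$ is supported in $V(K)$,
where $J=(I,x)$. We localize at one such $\fp$ and choose generic generators of
$\fa$.

In cases $(a)$ and $(b)$, Proposition~\ref{compare} shows that $\cA_{t+1}$ is
supported in $V(K)$. The same is then true of the kernel of
$\cS_{t+1}(J)\to J^{t+1}$. For $y_1,\ldots,y_t\in I$, the product
$[x][y_1]\cdots[y_t]$ lies in the sum of this kernel and $\sum_i[a_i]\cS_t(J)$.
Theorem~\ref{sym}$(c)$ gives $x\in\fa$, a contradiction.

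In case $(c)$, the vector space $I/\fm I$ has dimension at most $s$, and the
image of $\fa$ in it has codimension at most one. As the generators are generic,
$I=(\fa_{s-1},y)$ for some $y$. By Theorem~\ref{sym}$(b)$ the associated primes
of $J/\fa_{s-1}$ have depth less than $s$. Since $J=I$ at such primes, they are
associated to $I/\fa_{s-1}$. By Proposition~\ref{compare}$(b)$ they do not
contain $a_s$, and hence they do not contain $y$. Now
$xy^t\in\fa I^t\subset\fa_{s-1}+(a_sy^t)$, so $(x-ra_s)y^t\in\fa_{s-1}$ for some
$r\in R$. We conclude that $x-ra_s\in\fa_{s-1}$, again a contradiction. \QED

\begin{Remark}
\begin{itemize}
\item[$(a)$]
The conclusion can be checked at the associated primes of $R/\fa$ containing
$I$, so the hypotheses are needed only locally at those primes. In the setting
of \cite[Theorem~2.3]{CP}, where $I$ is weakly $(s-1)$-residually $S_2$, these
primes have height at most $s$ by \cite[Proposition~3.4$(b)$]{CEU}. Thus
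Theorem~\ref{main}$(b)$ also contains that local version.
\item[$(b)$]
Over any $R$, condition $E_{s-g}$ holds if $R/I^j$ has projective dimension at
most $g+j-1$ for $1\le j\le s-g$. Over a Gorenstein ring it holds if
$\depth R/I^j\ge\dim R-g-j+1$ in the same range.
\end{itemize}
\end{Remark}

\subsection{The Gorenstein case}

We now show that over a Gorenstein ring the list in Theorem~\ref{main} is
complete. The following device takes care of ideals of small grade.

\begin{Remark}\label{variable}
Let $R'=R[w]_{(\fm,w)}$, $I'=(I,w)$ and $\fa'=(\fa,w)$, where $I$ may have grade
zero. This raises $\dim R$, $g$, $s$ and $\mu(I)$ by one and turns $G_i$ into
$G_{i+1}$. Since $(I,w)^j=\bigoplus_mI^{j-m}w^m$ in $R[w]$, it does not change
the modules $N_u$ or the ring $R/(\fa:I)$. Moreover $R'/I'^j$ is filtered by the
modules $R/I^i$ with $1\le i\le j$. Hence the inequalities
$\depth R/I^j\ge\dim R-g-j+1$, in a range $1\le j\le c$, are preserved.
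\end{Remark}

Under stronger depth assumptions, results like the next one are known from the
study of ideals with the expected reduction number (see \cite{U2}).

\begin{Lemma}\label{equation}
Let $R$ be Gorenstein of dimension $d$. Suppose that $I$ satisfies $G_d$ and
$E_{d-g}$, and that $\mu(I)=d+1$. Put $u=d-g+2$. Then $\cA_j=0$ for $j<u$, and
$\cA_u\neq0$.
\end{Lemma}
\demo
Put $n=d+1$ and choose generic generators $a_1,\ldots,a_n$ of $I$. Since
$\Ext^k(-,R)=0$ for $k>d$, the ideal $I$ satisfies $E_{n-g}$.
Proposition~\ref{compare}$(a)$, with $s=n$, gives $\cA_j=0$ for $j<u$. It also
gives $E'_{u-1}$, and hence $E'_c$ for every $c$. By Theorem~\ref{sym}$(a)$ we
have $H_k(C(n,v))=0$ for $k<v$, and $C(n,v)$ is exact for $v\ge u$.

We claim that $\Ext^{g+j-1+c}(\cS_j,R)=0$ for all $j\ge1$ and $c\ge0$. As in
Mumford's lemma on regularity, we use induction on $c$. The exact complex
$C(n,j+n)$ has $\cS_j$ as its top term. It shows that $\Ext^k(\cS_j,R)=0$ as
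soon as $\Ext^{k+i-1}(\cS_{j+i},R)=0$ for all $i\ge1$, which is the inductive
step. Therefore
\begin{equation}\label{depths}
\depth\cS_j\ge u-j\qquad\text{for }j\ge1 .
\end{equation}

Suppose that $\cA_u=0$. If $g=1$ we pass to $I'=(I,w)$, which satisfies our
hypotheses with the same $u$, by (\ref{depths}) and Remark~\ref{variable}. We
still have $\cA_u=0$. Indeed, over $R[w]$ the relations $w[y]=y[w]$, for
$y\in I$, show that the component of $w$-degree $m$ of $\cS_u(I')$ is a quotient
of $\cS_{u-m}=I^{u-m}$, so it maps isomorphically onto $I^{u-m}w^m$. We may thus
assume $g\ge2$, that is, $u\le d$.

Let $Z_v$ and $B_v$ be the cycles and boundaries of the Koszul complex $\Lambda$
of $a_1,\ldots,a_n$. The exact sequences
\[
0\to Z_v\to\Lambda_v\to\Lambda_{v-1}\otimes\cS_1\to\cdots\to\cS_v\to0
\qquad(v\ge1)
\]
and (\ref{depths}) give $\depth Z_v\ge u$, and this also holds for $Z_0=R$. By
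Theorem~\ref{sym}$(a)$ our sequence is {\it proper}, meaning that
$a_{i+1}H_k(\fa_i)=0$ for all $i$ and all $k\ge1$. The $\mathcal Z$-complex of a
proper sequence resolves $\cS(I)$ \cite[Section~12]{HSV}. In degree $u$ this is
an exact sequence
\[
0\to Z_u\stackrel{\iota}{\longrightarrow}Z_{u-1}\otimes\cS_1(R^n)\to\cdots\to
Z_0\otimes\cS_u(R^n)\to\cS_u\to0,
\]
where the components $\iota_1,\ldots,\iota_n$ of $\iota$ are the contractions
with the dual basis of $\Lambda_1$. As $\cS_u=I^u$ has positive depth, the
cokernel of $\iota$ has depth at least $u$. Since $d-u=g-2$, the map
$\Ext^{g-2}(\iota,R)$ is surjective.

Now $H_k(\Lambda)=0$ for $k\ge u$. So $\Lambda_{\ge u+1}$ resolves $Z_u=B_u$,
and $\Lambda_{\ge u}$ resolves $B_{u-1}$. Each $\iota_l$ factors through
$B_{u-1}$ and lifts, up to sign, to the contraction between these resolutions. A
class in $\Ext^{g-2}(B_{u-1},R)$ is represented by a map
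$\phi:\Lambda_{n-1}\to R$ with $\sum_la_l\,\phi(\iota_l\xi)=0$, where $\xi$
generates $\Lambda_n$. Since the $a_l$ are minimal generators of $I$, all
$\phi(\iota_l\xi)$ lie in $\fm$. Hence the image of $\Ext^{g-2}(\iota,R)$ is
contained in $\fm\Ext^{g-2}(Z_u,R)$. But $\Ext^{g-2}(Z_u,R)$ is $R$ if $g=2$ and
$R/I$ if $g>2$. This is a contradiction. \QED

\begin{Theorem}\label{converse}
In the setting of Theorem~\ref{main}, let $R$ be Gorenstein. Then
$\fa I^t:I^t=\fa$ if and only if one of the conditions $(a)$, $(b)$, $(c)$
holds.
\end{Theorem}
\demo
Put $e=s-g$, localize at a prime of $\cP$, and choose generic generators of
$\fa$. Now $\dim R=s$, the modules $N_u$ have finite length, and $N_1\neq0$. Fix
$x\in I\setminus\fa$ with $\fm x\subset\fa$. We must show that cancellation for
$t=e$ implies $G_s$, and that cancellation for $t=e+1$ implies that $I/\fa$ is
cyclic and $\mu(I)\le s$.

Since $\Ext^{s+1}(-,R)=0$, the ideal $I$ satisfies $E_{e+1}$. By
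Lemma~\ref{spectral}$(a)$, the module $\Ext^s(P(e+1),R)$ is therefore generated
by the class $\rho$ of the identity map $P(e+1)_s\to R$.

Suppose first that $G_s$ fails. Then $\mu(I_\fq)=s$ for some $\fq\in V(I)$ of
height $s-1$. The complex $C(s,e+1)_\fq$ is exact by Theorem~\ref{sym}$(a)$. By
Lemma~\ref{equation}, the kernel of its projection onto $P(e+1)_\fq$ is the
nonzero module $(\cA_{e+1})_\fq$, placed in degree zero. This module has finite
length, by Proposition~\ref{compare}$(c)$ for $a_1,\ldots,a_{s-1}$. Hence
\[
\Ext^s(P(e+1),R)_\fq\cong\Ext^{s-1}(\cA_{e+1},R)_\fq\neq0 .
\]
So $R\rho$ does not have finite length, and the image of
$\eta:\Ext^s(N_{e+1},R)\to R\rho$ lies in $\fm\rho$. The map
$x:P(e)\to P(e+1)$ pulls $\rho$ back to $\varepsilon(x+\fa)$, which is killed by
$\fm$. Thus the composite
\[
\Ext^s(N_{e+1},R)\stackrel{x}{\longrightarrow}\Ext^s(N_e,R)
\stackrel{\eta}{\longrightarrow}\Ext^s(P(e),R)
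\]
is zero. The second map is injective by Corollary~\ref{powers}$(b)$ and
Lemma~\ref{spectral}$(b)$. On modules of finite length, $\Ext^s(-,R)$ is the
Matlis dual $\Hom(-,E)$, where $E$ is the injective hull of $R/\fm$. So
$x:N_e\to N_{e+1}$ is zero, and $x\in\fa I^e:I^e$.

Suppose next that $\fa I^{e+1}:I^{e+1}=\fa$. Then cancellation holds for $t=e$,
so $G_s$ holds. By Corollary~\ref{powers}$(c)$ and Lemma~\ref{spectral}$(b)$,
the module $\Hom(N_{e+1},E)\cong R\rho$ is cyclic. A generator
$\sigma:N_{e+1}\to E$ is injective, so $N_{e+1}$ has a simple socle. As
$xN_{e+1}\neq0$ in $N_{e+2}$, there are $y\in I$ and $z\in N_e$ with $yxz\neq0$
in $N_{e+2}$. The element $xz$ spans the socle of $N_{e+1}$. Hence
$y:N_{e+1}\to N_{e+2}$ is injective, and there is $\tau:N_{e+2}\to E$ with
$\tau\circ y=\sigma$. Given $y'\in I$, write $\tau\circ y'=r\sigma$ with
$r\in R$. Then
\[
\sigma\bigl((y'-ry)N_e\bigr)=\tau\bigl((y'-ry)\,yN_e\bigr)=0 ,
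\]
so $y'-ry\in\fa I^e:I^e=\fa$. This proves that $I=(\fa,y)$.

Finally assume $\mu(I)=s+1$. Proposition~\ref{compare} applies to
$a_1,\ldots,a_s,y$ and gives $\cA(i,e+1)=0$ for $i\le s-1$. By $(*)$, the module
$\cA_{e+2}$ then embeds in the kernel of $\cS_{e+2}(I/\fa)\to N_{e+2}$. If
$r[y]^{e+2}$ is in this kernel, then $ryI^{e+1}\subset\fa I^{e+1}$, so
$ry\in\fa$ and $r[y]^{e+2}=0$. Thus $\cA_{e+2}=0$, contrary to
Lemma~\ref{equation}. \QED

The condition $G_{s-1}$ in Theorem~\ref{main} cannot be weakened to $G_{s-2}$,
even for $t=1$.

\begin{Example}\label{example}
For every $g\ge1$ there are a Gorenstein local ring $R$ of dimension $s=g+3$, a
prime ideal $I$ of grade $g$ satisfying $G_{g+1}=G_{s-2}$, and an $s$-residual
intersection $\fa:I$, such that
\[
\depth R/I^j\ge\dim R/I-j+1\ \text{ for all }j\ge1,\qquad\text{and}\qquad
I^2=\fa I .
\]
Thus $E_c$ holds for every $c$, and yet $\fa I:I\neq\fa$.

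By Remark~\ref{variable} it suffices to construct such an example with $g=0$.
Let $k$ be a field and $D=k[x,y,z]/(z^2-xy)$, so that $\omega_D\cong D(-1)$.
Write $D=D^{[0]}\oplus D^{[1]}\oplus D^{[2]}$ according to degrees modulo $3$.
Each summand is a maximal Cohen--Macaulay module of rank one over $D^{[0]}$.
With $w$ a variable of degree one, put
\[
A=D[w],\quad B=D^{[0]}+wA,\quad W=B+D^{[1]},\quad U=B+Bx+By .
\]
As $A/B\cong D^{[1]}\oplus D^{[2]}$ has depth two, $B$ is a Cohen--Macaulay
domain of dimension three. Dualizing $0\to wA\to B\to D^{[0]}\to0$ gives an
exact sequence of graded $B$-modules
\[
0\to\omega_B\to A(-1)\to\omega_{D^{[0]}}\to0 .
\]
The last map kills $wA$, and it kills $D^{[0]}\oplus D^{[1]}$ for degree
reasons. It is then injective on $D^{[2]}$, by rank. So $W$ is a canonical
module of $B$. Since $D_m=xD_{m-1}+yD_{m-1}$ for $m\ge2$, we have $W/U\cong k$
and $UW=W^j=A$ for $j\ge2$.

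Let $L$ be the ideal $wW$ of $B$, and let $R$ be the ring $B\oplus L\epsilon$,
with $\epsilon^2=\epsilon$, localized at its homogeneous maximal ideal. This is
the duplication studied in \cite{D}. It is Gorenstein, because it is
Cohen--Macaulay and $\Hom_B(B\oplus L\epsilon,L)\cong L\oplus B$ is generated
over $B\oplus L\epsilon$ by the second projection. Put $I=wW\epsilon$ and
$\fa=wU\epsilon$. Then $\fa$ has three generators, $\fa:I=\fm$ and $I^2=\fa I$.
The ring $R/I$ is a localization of $B$. All powers $I^j$ are maximal
Cohen--Macaulay, so $\depth R/I^j\ge2$. Finally $w-w\epsilon\notin I$
annihilates $I$, so $I$ satisfies $G_1$.
\end{Example}

\begin{Remark}
Likewise $E_{s-g}$ cannot be weakened to $E_{s-g-1}$, as a standard example
shows. Let $I$ be generated by the maximal minors $\Delta_{ij}$ of a generic
$2\times4$ matrix, in the localized polynomial ring. It is perfect of grade $3$
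and a complete intersection on the punctured spectrum. For
$\fa=(\Delta_{13},\Delta_{14},\Delta_{23},\Delta_{24},\Delta_{12}-\Delta_{34})$
and $s=5$, the linear syzygies give $\fa:I=\fm$, while the Pl\"ucker relation
gives $I^2=\fa I$.
\end{Remark}

\medskip

\section{Applications to ideals}

Corollary~\ref{red} extends the global form of \cite[Corollary~3.2]{CP} to all
Noetherian local rings. For related results over Gorenstein rings see
\cite{JU, U2}. Theorem~\ref{duality} is \cite[Conjecture~2.3]{EU}. It was known
for $s=g+1$, by work of van Straten and Huneke, under $G_s$, and for ideals with
suitable deformations \cite[Theorems~2.1, 2.2 and Corollary~2.7]{EU}. For
strongly Cohen--Macaulay ideals there is a version with symmetric powers
\cite[Theorem~6.7]{CNT}.

\begin{Corollary}\label{red}
Let $R$ be a Noetherian local ring, $I$ an ideal of grade $g\ge1$, and $J\neq I$
a reduction of $I$ generated by $\ell\ge g+1$ elements. Suppose that $I$
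satisfies $G_\ell$ and $E_{\ell-g}$. If $I^{r+1}=JI^r$, then $r\ge\ell-g+1$ and
$I^{r-\ell+g+1}\subset J$.
\end{Corollary}
\demo
Let $\fp\in V(I)$ have depth less than $\ell$. Then $I_\fp$ can be generated by
$\ell$ elements. Applying Proposition~\ref{compare}$(c)$ to $\ell$ generic
generators of $I_\fp$, we get $\cS_j(I_\fp)=I_\fp^j$ for all $j$. Hence
$\cS_{r+1}(I_\fp/J_\fp)=0$, which forces $I_\fp=J_\fp$. As $V(J)=V(I)$, it
follows that $\grade(J:I)\ge\ell$. Theorem~\ref{main}$(b)$ now gives
$JI^{\ell-g}:I^{\ell-g}=J$. Since $I\neq J$ we must have $r>\ell-g$, and then
$I^{r-\ell+g+1}I^{\ell-g}=JI^r\subset JI^{\ell-g}$ yields the inclusion. \QED

\begin{Theorem}\label{duality}
Let $R$ be a Gorenstein local ring, $I$ an ideal of grade $g\ge0$, and
$K=\fa:I$ an $s$-residual intersection with $s\ge g+1$. Suppose that $I$
satisfies $G_{s-1}$ and that $\depth R/I^j\ge\dim R/I-j+1$ for $1\le j\le s-g$.
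Then $K$ has height $s$, and
\[
I^u/\fa I^{u-1}\cong\Hom_R(I^v/\fa I^{v-1},\omega_{R/K})
\]
for all $u,v\ge1$ with $u+v=s-g+1$.
\end{Theorem}
\demo
By Remark~\ref{variable} we may assume $g\ge1$. Put $e=s-g$. The depth
conditions say that
\begin{equation}\label{vanish}
\Ext^n(R/I^j,R)=0\qquad\text{for }n\ge g+j\text{ and }1\le j\le e .
\end{equation}
So Corollary~\ref{powers} applies. Its part $(a)$ shows that the associated
primes of $I/\fa$ have height $s$. Hence $K$ has height $s$ and
$\omega_{R/K}=\Ext^s(R/K,R)$.

Let $Q(v)=\Lambda/P(v)$, whose $k$th term is a sum of copies of $R/I^{v-k}$. In
the derived category write $X^\dagger={\bf R}\Hom(X,R)[s]$, so that
$H_i(X^\dagger)=\Ext^{s-i}(X,R)$. Since $\Lambda^\dagger\cong\Lambda$, there is
an exact triangle
\[
Q(v)^\dagger\longrightarrow\Lambda\longrightarrow P(v)^\dagger
\longrightarrow Q(v)^\dagger[1] .
\]
By (\ref{vanish}) we have $\Ext^n(Q(v),R)=0$ for $n\ge g+v$, that is,
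$H_i(Q(v)^\dagger)=0$ for $i<u$. By Corollary~\ref{powers}$(b)$ and
Lemma~\ref{spectral}$(b)$ we have $\Ext^n(P(v),R)=0$ for $n<g+v$, that is,
$H_i(P(v)^\dagger)=0$ for $i\ge u$. Therefore $P(v)^\dagger$ is isomorphic to
the truncation
\[
T:\quad 0\to\Lambda_{u-1}/B_{u-1}\to\Lambda_{u-2}\to\cdots\to\Lambda_0\to0 ,
\]
where $B_{u-1}$ denotes the boundaries. We compute the local hypercohomology
$H^0_K(T)$ in two ways.

First, ${\bf R}\Gamma_K(P(v)^\dagger)\cong{\bf R}\Hom(P(v),{\bf R}\Gamma_K(R)[s])$,
and $H^n_K(R)=0$ for $n<s$. Since $KN_v=0$ and
$\Hom(R/K,H^s_K(R))\cong\Ext^s(R/K,R)$, we obtain
\[
H^0_K(T)\cong\Hom(N_v,H^s_K(R))\cong\Hom(N_v,\omega_{R/K}).
\]

Second, as $B_{u-1}\subset I\Lambda_{u-1}$, the complex $T$ maps onto $Q(u)$.
The kernel $T'$ is the corresponding truncation of $P(u)$. By
Corollary~\ref{powers}$(b)$ its homology is supported in $V(K)$, so
$H^0_K(T')=H_0(T')=N_u$. Localizing (\ref{vanish}) at the primes of $V(K)$,
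which have height at least $s$, we see that $H^n_K(R/I^j)=0$ for $n\le e-j$ and
$1\le j\le e$. The module $H^n_K(Q(u))$ is filtered by subquotients of sums of
copies of $H_K^{n+k}(R/I^{u-k})$, with $0\le k<u$. So it vanishes for
$n\le e-u$, and in particular for $n\le0$. Hence
$H^0_K(T)\cong H^0_K(T')=N_u$. \QED

\end{document}
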